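# A short proof of the Foondun–Nualart blow-up criterion for the stochastic wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foondun and Nualart gave an integral test for blow-up of the one-dimensional stochastic wave equation, with separate arguments for the interval, the circle and the line. We derive all three cases from one observation: the solution cannot survive a light triangle on which the linear solution is large. The proof uses only textbook probability. It also removes the convexity and sign assumptions, and shows that blow-up on the line is instantaneous. As a complement, we prove that blow-up under Dirichlet conditions is almost sure.

## 1. Introduction

Consider
$$
\partial_t^2u=\partial_x^2u+b(u)+\sigma(u)\dot W,\qquad u(0,\cdot)=u_0,\quad \partial_tu(0,\cdot)=v_0, \tag{1}
$$
where $\dot W$ is space-time white noise. The domain $D$ is $[0,1]$ with homogeneous Dirichlet conditions, the circle $\mathbb T=\mathbb R/2\pi\mathbb Z$, or $\mathbb R$. Throughout, $u_0$ and $v_0$ are bounded and continuous, $\sigma$ is Lipschitz, and $b:\mathbb R\to[0,\infty)$ is nondecreasing and locally Lipschitz. We write $\tau$ for the lifetime of the solution (see Section 2). The integral test is
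$$
T(\alpha,\beta):=\int_\alpha^\infty\Big(\beta^2+2\int_\alpha^r b\Big)^{-1/2}dr<\infty\quad\text{for some }\alpha,\beta>0. \tag{B}
$$

### Known results

Foondun and Nualart [1, Theorems 1.3–1.5] proved that on $[0,1]$ and $\mathbb T$, with $\sigma$ bounded, $P(\tau<\infty)>0$ implies (B). Conversely, suppose that (B) holds, $\sigma$ is a positive constant, and $u_0,v_0\ge0$. They proved that:

- on $[0,1]$, if $b$ is convex, then $P(\tau<\infty)>0$;
- on $\mathbb T$, if $b$ is convex, then $\tau<\infty$ almost surely;
- on $\mathbb R$, almost surely there is no global solution.

I know of no other proof of these results. Their analogues for the heat equation are in [2, 3], and complementary global existence results are in [4].

### What is new

The main contribution is a short proof of the following statement, which contains all three theorems of [1].

**Theorem 1.**

**(a)** *Let $D=[0,1]$ or $\mathbb T$, and let $\sigma$ be bounded. If $P(\tau<\infty)>0$, then (B) holds.*

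*Conversely, assume (B) and let $\sigma$ be a positive constant.*

**(b)** *On each of the three domains, $P(\tau\le\varepsilon)>0$ for every $\varepsilon>0$.*

**(c)** *On $\mathbb R$, every solution has $\tau=0$ almost surely.*

**(d)** *On $\mathbb T$, $\tau<\infty$ almost surely.*

Neither convexity of $b$ nor a sign condition on the data is assumed. The two proofs compare as follows.

| Domain | Tools in [1] | Tools here |
|---|---|---|
| $[0,1]$ | Eigenfunction projection, Jensen's inequality, Brownian support theorem | One Gaussian variable can be large |
| $\mathbb R$ | Iterated logarithm law for Gaussian processes [5], chaining bounds at large times | The same event, repeated in disjoint cones |
| $\mathbb T$ | Jensen's inequality, iterated logarithm law for integrated Brownian motion, oscillation bounds | Law of large numbers, zero–one law |

We also need no comparison theorem for integral equations. The proof of Theorem 1 ends in Section 4. Section 5, which is not needed for it, improves the Dirichlet conclusion of [1] from positive probability to probability one.

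**Theorem 2.** *Let $D=[0,1]$, assume (B), and let $\sigma$ be a positive constant. There is $\theta<1$, depending only on $b$ and $\sigma$, such that $P(\tau>2n)\le\theta^n$ for all integers $n\ge1$ and all initial data.*

**Credit for the ideas.** Lemma 1 is the classical energy argument; compare Glassey [6, Lemma 1.1]. Comparison with an ODE inside a light cone goes back to Keller [7]. Spatial suprema and infima are also used in [1], and part (a) streamlines the argument given there. Lemma 3 is a standard Gaussian device. Part (c) is a wave analogue of the instantaneous blow-up proved for the heat equation in [8].

## 2. The mild equation

Extend functions on $D$ to $\mathbb R$: periodically if $D=\mathbb T$, and as odd $2$-periodic functions, zero at the integers, if $D=[0,1]$. The backward cone of $z=(t,x)$ is
$$
C(z)=\{(s,y):0\le s\le t,\ |y-x|\le t-s\}.
$$
By d'Alembert's formula, the Green function $G$ of $D$ satisfies
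$$
\mathcal Gf(z):=\int_0^t\!\!\int_DG(t-s,x,y)f(s,y)\,dy\,ds=\frac12\iint_{C(z)}f,
$$
where the last integral uses the extension of $f$. The free wave is
$$
I(t,x)=\frac{u_0(x+t)+u_0(x-t)}2+\frac12\int_{x-t}^{x+t}v_0,
$$
so $|I(t,x)|\le c_0(1+t)$ for a constant $c_0$. For bounded predictable $\psi$, put
$$
Z[\psi](t,x)=\int_0^t\!\!\int_DG(t-s,x,y)\psi(s,y)\,W(ds\,dy),\qquad Z=Z[1].
$$

We use the standard fact that *$Z[\psi]$ has a continuous version whose maximum modulus on each compact set has finite mean.* Indeed, for $z,z'$ in a compact set, the symmetric difference of $C(z)$ and $C(z')$ has area $O(|z-z'|)$, and the cones meet boundedly many copies of $D$. Burkholder's inequality therefore gives $E|Z[\psi](z)-Z[\psi](z')|^6\le c|z-z'|^3$, and Kolmogorov's continuity criterion applies [9, Chapter 1]. We always take continuous versions.

The mild form of (1) is
$$
u=I+Z[\sigma(u)1_{\{t<\tau\}}]+\mathcal G\big(b(u)\big)\qquad\text{for }t<\tau. \tag{2}
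$$
For constant $\sigma$, the middle term is $\sigma Z$.

On $[0,1]$ and $\mathbb T$, as in [1], $u$ is the maximal solution obtained by truncating $b$. Almost surely, it satisfies (2), is bounded on $[0,t]\times D$ for each $t<\tau$, and is unbounded on $[0,\tau)\times D$ if $\tau<\infty$.

On $\mathbb R$, where we only consider constant $\sigma$, a solution with lifetime $\tau$ is any jointly measurable real field such that, for each $(t,x)$, equation (2) holds almost surely on $\{t<\tau\}$. Local boundedness is then automatic. By Fubini, almost surely (2) holds at almost every $z$ before time $\tau$. The last term of (2) increases with $C(z)$ and is finite almost everywhere, so it is locally bounded before $\tau$. Redefining $u$ as the right side of (2) changes it only on a null set.

Thus in all cases we may assume that, before time $\tau$, the solution is locally bounded and (2) holds everywhere.

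## 3. Three lemmas

**Lemma 1 (energy).** *Let $\alpha,\beta>0$, let $\phi\ge0$ be bounded and measurable on $[0,h]$, and set*
$$
y(t)=\alpha+\beta t+\int_0^t(t-s)\phi(s)\,ds,\qquad F(r)=\Big(\beta^2+2\int_\alpha^rb\Big)^{1/2}.
$$
*If $\phi\ge b(y)$ a.e., then $\int_\alpha^{y(h)}dr/F(r)\ge h$. If $\phi\le b(y)$ a.e., then $\int_\alpha^{y(h)}dr/F(r)\le h$.*

*Proof.* We have $y'>0$ and $y''=\phi$ a.e., and
$$
y'(t)^2-F(y(t))^2=2\int_0^t\big(\phi-b(y)\big)\,y'\,ds.
$$
So $y'/F(y)\ge1$ in the first case and $y'/F(y)\le1$ in the second. Integrate over $[0,h]$. ∎

For $0<h\le t_0$, the *triangle of height $h$ with apex $z_0=(t_0,x_0)$* is $\Delta=C(z_0)\cap\{t\ge t_0-h\}$.

**Lemma 2 (triangle).** *Assume (B). For each $h>0$ there is $L(h)>0$ such that no bounded Borel function $u$ on a triangle $\Delta$ of height $h$ satisfies*
$$
u(z)\ge L(h)+\frac12\iint_{C(z)\cap\Delta}b(u)\qquad\text{for all }z\in\Delta. \tag{3}
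$$

*Proof.* Take $\alpha$ from (B). By dominated convergence, $T(\alpha,\beta)<h$ for some large $\beta$. Put $L(h)=\alpha+\beta h$.

Suppose (3) holds, and measure time from the base of $\Delta$. For $0\le t<h$, let $\phi(t)$ be the essential infimum of $b(u)$ over the slice of $\Delta$ at time $t$. It is measurable by Fubini. For $(t,x)\in\Delta$, the slice of $C(t,x)\cap\Delta$ at time $s\in[0,t]$ has length $2(t-s)$. Hence, with $y$ as in Lemma 1,
$$
u(t,x)\ge\alpha+\beta h+\int_0^t(t-s)\phi(s)\,ds\ge y(t).
$$
Since $b$ is nondecreasing, $\phi\ge b(y)$. Lemma 1 gives $h\le T(\alpha,\beta)$, a contradiction. ∎

This gives our blow-up criterion. Assume (B) and let $\sigma$ be constant. Let $\Delta$ have height $h$ and apex $z_0=(t_0,x_0)$. If $D=[0,1]$, require also that $C(z_0)\subset[0,\infty)\times[0,1]$. Then, almost surely,
$$
I+\sigma Z\ge L(h)\ \text{ on }\Delta\quad\Longrightarrow\quad\tau\le t_0. \tag{4}
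$$
Indeed, if $\tau>t_0$, then $u$ is bounded on $\Delta$. The drift integrand in (2) is $b(u)\ge0$ throughout $C(z_0)$, so discarding its part outside $\Delta$ gives (3).

**Lemma 3 (one Gaussian variable).** *Let $K\subset[0,\infty)\times D$ be compact. Suppose $\mathcal Gf>0$ on $K$ for some bounded, compactly supported Borel function $f$. Then $P(\min_KZ\ge L)>0$ for every $L>0$.*

*Proof.* Let $\xi=\iint f\,dW$ and $\gamma=\mathcal Gf/E\xi^2$. Then $\gamma$ is continuous and positive on $K$. Since $E[Z(z)\xi]=\mathcal Gf(z)$, the continuous field $Z-\gamma\xi$ is uncorrelated with $\xi$. They are jointly Gaussian, hence independent. For large $N$, the independent events
$$
\{\min_K(Z-\gamma\xi)\ge-N\}\qquad\text{and}\qquad\{\xi\ge(L+N)/\min_K\gamma\}
$$
both have positive probability. On their intersection, $Z\ge L$ on $K$. ∎

## 4. Proof of Theorem 1

**(a)** Fix a sample point with $\tau<\infty$, outside the exceptional null sets. Since $\sigma$ is bounded, the stochastic term in (2) is continuous on all of $[0,\infty)\times D$. So the sum of the first two terms of (2) is bounded in modulus on $[0,\tau]\times D$ by some $\alpha>0$.

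For $t<\tau$, let $M(t)=\sup_{[0,t]\times D}|u|$. By (2),
$$
M(t)\le y(t):=\alpha+t+\int_0^t(t-s)\,b(M(s))\,ds.
$$
Thus $\phi:=b(M)\le b(y)$, and Lemma 1 with $\beta=1$ gives $\int_\alpha^{y(t)}dr/F(r)\le t$. As $t\uparrow\tau$ we have $y(t)\ge M(t)\to\infty$. Hence $T(\alpha,1)\le\tau<\infty$.

**(b)** We may assume $\varepsilon<1/2$. Let $\Delta$ be the triangle of height $\varepsilon/2$ with apex $z_0=(\varepsilon,1/2)$. The cone $C(z_0)$ lies in $\{0<x<1\}$. For $f=1_{C(z_0)}$ we have $\mathcal Gf(t,x)=t^2/2>0$ on $\Delta$. By Lemma 3, the event
$$
H=\{\sigma\min_\Delta Z\ge L(\varepsilon/2)+2c_0\}
$$
has positive probability. On $H$, criterion (4) gives $\tau\le\varepsilon$.

**(c)** On $\mathbb R$ we have $Z(z)=\frac12W(C(z))$, so $H$ depends only on the noise in $C(z_0)$. The translates of this cone by integers in space are disjoint. The corresponding translates of $H$ are therefore independent, with the same positive probability. Almost surely one of them occurs, and then $\tau\le\varepsilon$ by (4). Let $\varepsilon\downarrow0$ along a sequence.

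**(d)** On $\mathbb T$, $G(t,x,y)$ is half the number of points of $y+2\pi\mathbb Z$ in $(x-t,x+t)$. Therefore
$$
G(t+2\pi,x,y)=G(t,x,y)+1\qquad(t>0). \tag{5}
$$
For $k\ge0$, put
$$
S_k=[2\pi k,2\pi(k+1)]\times\mathbb T,\qquad \xi_k=W(S_k),\qquad Z_k=Z[1_{S_k}],\qquad M_k=|\xi_k|+\max_{S_k\cup S_{k+1}}|Z_k|.
$$
The pairs $(\xi_k,M_k)$ are i.i.d., and $EM_0<\infty$. By (5),
$$
Z_k(t+2\pi,x)=Z_k(t,x)+\xi_k\qquad\text{for }t\ge2\pi(k+1).
$$
Hence $|Z_k-(n-k)\xi_k|\le M_k$ on $S_n$ for all $n\ge k$.

On $S_n$ we have $Z=\sum_{k\le n}Z_k$ and $I=O(n)$. By the strong law of large numbers, $\sum_{k\le n}M_k=O(n)$. So, almost surely,
$$
\inf_{S_n}(I+\sigma Z)\ge n\big(\sigma Y_n-O(1)\big),\qquad\text{where }Y_n=\sum_{k=0}^n\Big(1-\frac kn\Big)\xi_k. \tag{6}
$$

The variable $Y_n$ is centered Gaussian with variance tending to infinity. Thus $P(\sup_nY_n>N)\ge\frac12$ for every $N$, and so $P(\sup_nY_n=\infty)\ge\frac12$. This is a tail event, because altering finitely many $\xi_k$ changes $(Y_n)$ by a bounded sequence. By Kolmogorov's zero–one law it has probability one.

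By (6), almost surely $I+\sigma Z\ge L(1)$ on some $S_n$. Apply (4) to a triangle of height $1$ in that slab to get $\tau<\infty$. ∎

## 5. Complement: almost sure blow-up on the interval

At a Dirichlet wall, waves reflect with a change of sign, so earlier drift can no longer be discarded. We use this sign change together with time reversal. Roughly, if the incoming wave is negative now, then it was positive one time unit earlier, and Lemma 2 applies backwards in time.

Use the coordinates $(p,q)$ defined by
$$
t=1+\frac{p+q}2,\qquad x=\frac{1+p-q}2,\qquad dt\,dx=\tfrac12\,dp\,dq.
$$
The slab $[0,2]\times[0,1]$ becomes $\Sigma=\{|p+q|\le2,\ |p-q|\le1\}$, with walls $|p-q|=1$. Put $J=[\frac13,\frac23]$ and $K=J^2\cup(-J)^2$, a compact subset of the interior of $\Sigma$. Let $L=L(1/16)$.

**Lemma 4.** *Assume (B). There are no bounded Borel functions $u,v$ on $\Sigma$ such that $v=0$ on the walls, $u\ge v+L$ on $K$, and*
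$$
v(p',q')-v(p',q)-v(p,q')+v(p,q)=\frac14\int_p^{p'}\!\!\int_q^{q'}b(u) \tag{7}
$$
*for every rectangle $[p,p']\times[q,q']\subset\Sigma$.*

*Proof.* Suppose they exist. Put $f(p)=v(p,0)-\frac12v(0,0)$ and $g(q)=v(0,q)-\frac12v(0,0)$. For $r\in J$, the rectangles $[0,r]\times[r-1,0]$ and $[r-1,0]\times[0,r]$ each have a vertex on a wall. Since $b\ge0$, (7) gives
$$
f(r)+g(r-1)\ge0,\qquad g(r)+f(r-1)\ge0. \tag{8}
$$

Let $\mu$ and $\nu$ be medians of $f$ and $g$ on $J$ for normalized Lebesgue measure. If $\mu+\nu\ge0$, set
$$
A=J\cap\{f\ge\mu\},\qquad B=J\cap\{g\ge\nu\}.
$$
Otherwise set
$$
A=(J\cap\{g\le\nu\})-1,\qquad B=(J\cap\{f\le\mu\})-1.
$$
In the second case $A,B\subset-J$, and (8) gives $f\ge-\nu$ on $A$ and $g\ge-\mu$ on $B$. In both cases $|A|,|B|\ge\frac16$, and $f(p)+g(q)\ge0$ on $A\times B$.

The hypotheses are invariant under $(p,q)\mapsto(-p,-q)$, so we may assume $A,B\subset J$. Applying (7) to $[0,p]\times[0,q]$ gives
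$$
u(p,q)\ge L+\frac14\int_0^p\!\!\int_0^qb(u)\qquad\text{for }(p,q)\in A\times B. \tag{9}
$$

It remains to close the gaps in $A$ and $B$. Shrink them to compact sets of measure at least $\frac18$. For $0\le r\le\frac18$, let
$$
\lambda_A(r)=\min\{p\in A:|A\cap[0,p]|\ge r\}.
$$
This quantile map takes Lebesgue measure on $[0,r]$ to Lebesgue measure on $A\cap[0,\lambda_A(r)]$. Define $\lambda_B$ likewise, and put $U(r,s)=u(\lambda_A(r),\lambda_B(s))$. Restricting the integral in (9) to $A\times B$ gives
$$
U(r,s)\ge L+\frac14\int_0^r\!\!\int_0^sb(U)\qquad\text{on }[0,\tfrac18]^2.
$$
With time $(r+s)/2$ and space $(r-s)/2$, the half $\{r+s\ge\frac18\}$ of this square is a triangle of height $\frac1{16}$ on which $U$ satisfies (3). This contradicts Lemma 2. ∎

*Proof of Theorem 2.* For $k\ge0$, let $X_k=Z[1_{\{2k<t\le2k+2\}}]$. Regarding $K$ as a set of points $(t,x)$, put
$$
H_k=\{\sigma X_k(2k+t,x)\ge L\text{ for all }(t,x)\in K\}.
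$$
These events are independent and equally likely, and they do not involve the initial data. For $f(s,y)=1_{\{s\le2\}}\sin\pi y$ we have
$$
\mathcal Gf(t,x)=\pi^{-2}(1-\cos\pi t)\sin\pi x>0\qquad\text{on }K.
$$
So $P(H_0)>0$ by Lemma 3.

Suppose $\tau>2k+2$. On $[2k,2k+2]\times[0,1]$, which we identify with $\Sigma$, put
$$
v=u-\sigma X_k=I+\sigma Z[1_{\{t\le2k\}}]+\mathcal G\big(b(u)\big).
$$
Each term on the right vanishes on the walls, by oddness. For a rectangle $R$ as in (7), the alternating sum of the indicators of the cones of its four vertices is $1_R$ a.e. The three terms therefore contribute to the left side of (7) as follows.

- $I$ contributes $0$, being a function of $x+t$ plus a function of $x-t$.
- The second term contributes $\frac\sigma2W(R\cap\{t\le2k\})=0$. By continuity, this holds almost surely for all $R$ at once.
- The third term contributes $\frac12\iint_Rb(u)\,dt\,dx$.

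Thus (7) holds. On $H_k$ we would also have $u\ge v+L$ on $K$, contradicting Lemma 4. So, up to a null set, $\tau>2n$ implies that none of $H_0,\dots,H_{n-1}$ occurs. Take $\theta=1-P(H_0)$. ∎
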